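# A short proof of the spectral sequence from annular Khovanov homology to sutured Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigsby and Wehrli, extending work of Roberts, constructed a spectral sequence from the annular Khovanov homology of a link to the sutured Floer homology of its branched double cover. We give a shorter proof that uses neither knot Floer homology nor absolute gradings. Capping one end of the annulus gives a filtration on Khovanov's cube, and a dimension count determines it up to a shift at each vertex. Capping the other end shows that the shifts agree.

## 1. Introduction

Khovanov and Floer homology are taken over $\mathbb F=\mathbb Z/2$. Let $A$ be an oriented annulus, and let $P$ be either $A$ or an oriented disc. For a link $L\subset P\times I$, let $\Sigma(P,L)$ be the double cover of $P\times I$ that is branched along $L$ and trivial over the boundary. Its sutures are the preimage of $\partial P\times\{\frac12\}$. Write $\overline L$ for the mirror of $L$. Write $AKh$ for the annular Khovanov homology of Asaeda, Przytycki and Sikora [APS], called $Kh^*$ in [GW2].

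**Theorem.** *For every link $L\subset A\times I$ there is a spectral sequence with*
$$E^2\cong AKh(\overline L),\qquad E^\infty\cong SFH(\Sigma(A,L)).$$
*More precisely, every diagram of $L$ gives such a spectral sequence in which $(E^1,d^1)$ is the annular Khovanov complex of the mirror diagram. All differentials preserve the annular grading $k$, and $k/2$ converges to the relative Alexander grading.*

The first sentence is the main theorem of Grigsby and Wehrli [GW2, Theorem 2.1].

**Previous work.** Ozsváth and Szabó [OS] treated links in $S^3$, and Grigsby and Wehrli [GW1] treated balanced tangles in $D^2\times I$. Roberts [R] treated annular links having odd linking number with the axis. The general annular case is in [GW2], whose proof is the simplest I know of. The later papers [GW4] and [S] study the gradings and give smaller Heegaard diagrams.

The proof in [GW2] quotes the link surgeries spectral sequence and the disc case. It caps the inner boundary of $A$, so that the annular theory becomes the associated graded of the disc theory. It then determines the filtration as follows.

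1. It identifies the annular theory with the knot Floer homology of the lifted axis, in two cases according to parity.
2. It describes the homology action on a capped Heegaard diagram with nested circles, and finds its filtration degree from explicit domains.
3. It fixes absolute Alexander gradings using the symmetry of link Floer homology with extra basepoints.
4. It uses the fact that the edge maps preserve these absolute gradings. (Compare the treatment by relative Chern classes in [GW3, §3].)

**What is new.** We keep the capping and remove all four steps. Three elementary observations replace them.

- Essential circles act by zero on the *uncapped* Floer homology, for reasons of intersection sign.
- It follows that the filtration contains Khovanov's annular filtration. The dimensions agree, so the two are equal up to a shift $m_v$ at each vertex $v$.
- Along an edge $u\to v$, capping the inner boundary gives $m_v\le m_u$. Capping the outer boundary gives $m_v\ge m_u$.

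Like the earlier proofs, this one uses the link surgeries spectral sequence, a general theorem about framed links. No result relating Khovanov homology to Floer homology is quoted. In particular, the disc case is proved in §4 by the argument of Ozsváth and Szabó. The only holomorphic curves we count explicitly are two embedded bigons.

## 2. The two cubes

For the empty link both sides of the theorem are $\mathbb F$. Assume $L\neq\emptyset$, and fix a diagram of $L$ in $P$ with $\ell$ crossings. For $v\in\{0,1\}^\ell$, let $L_v$ be the corresponding resolution. We label resolutions as in [OS, GW2]. This is opposite to Khovanov's convention and accounts for the mirror. An *edge* $u\to v$ changes one coordinate from $0$ to $1$.

### Khovanov's cube

For a union $U$ of disjoint circles in $P$, put
$$\Lambda(U)=\mathbb F[x_C: C\text{ a circle of }U]/(x_C^2),\qquad \Lambda_v=\Lambda(L_v).$$
Each edge has a map $K_{uv}:\Lambda_u\to\Lambda_v$.

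- If $C_1$ and $C_2$ merge into $C$, the map substitutes $x_C$ for $x_{C_1}$ and $x_{C_2}$.
- If $C$ splits into $C_1$ and $C_2$, the map substitutes $x_{C_1}$ for $x_C$ and multiplies by $x_{C_1}+x_{C_2}$.

Suppose $P=A$, and let $L_v$ have $t_v$ trivial and $n_v$ essential circles. A monomial containing $e$ variables of essential circles has *annular grading* $k=n_v-2e$. Let $K^0_{uv}$ be the part of $K_{uv}$ that preserves $k$. By definition, $AKh(\overline L)$ is the homology of $\big(\bigoplus_v\Lambda_v,\ \sum K^0_{uv}\big)$.

We need one property of these maps:
$$K^0_{uv}\ne0\quad\text{for every edge.}\tag{1}$$
Indeed, either none or two of the three circles involved are essential. If two essential circles merge, then $K^0_{uv}(x_{C_1})=x_C$. In every other case $K^0_{uv}(1)\neq0$.

### Floer's cube

We use the following general facts about a balanced sutured manifold $Y$. Domains on a Heegaard surface $S$ have multiplicity zero next to $\partial S$. A domain is *periodic* if its boundary is a combination of whole attaching curves. A diagram is *admissible* if its only nonnegative periodic domain is zero.

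**(F1) Invariance** [J]. Any admissible diagram $(S,\boldsymbol\alpha,\boldsymbol\beta)$ for $Y$ computes $SFH(Y)$, with its $\mathrm{Spin}^c$ decomposition and relative Maslov gradings. The $\mathrm{Spin}^c$ structures of generators $\mathbf x,\mathbf y$ differ by the dual of a class $\epsilon(\mathbf x,\mathbf y)\in H_1(Y)$. This class is represented by a cycle running from $\mathbf x$ to $\mathbf y$ along $\boldsymbol\alpha$ and back along $\boldsymbol\beta$. A Whitney disc has odd Maslov index exactly when its ends have opposite intersection signs.

**(F2) The homology action** [GW1, §3], [N, §2]. Let $\omega$ be a relative $1$-cycle on $(S,\partial S)$. Weighting each disc $\phi$ in the differential by $\omega\cdot\partial_\alpha\phi$ gives a chain map. These maps induce an action of the exterior algebra of $H_1(Y,\partial Y;\mathbb F)$ on $SFH(Y)$, independent of the diagram. On homology, a triangle map from $(S,\boldsymbol\alpha,\boldsymbol\beta)$ to $(S,\boldsymbol\alpha,\boldsymbol\beta')$ commutes with the operators defined by the same $\omega$.

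**(F3) Link surgeries** [OS, §4], [GW1, §4 and Proposition 4.1]. Take a framed link in $Y$ with $\ell$ components. On each component, let $\infty,0,1$ denote the meridian, the framing, and their sum. For $v\in\{0,1,\infty\}^\ell$, let $Y_v$ be the corresponding surgery. Join the components to the positive boundary region $R_+$ by disjoint arcs, forming a *bouquet*.

There is an admissible multi-diagram $(S,\boldsymbol\alpha,\{\boldsymbol\beta^v\})$ subordinate to the bouquet. This means that $(S,\boldsymbol\alpha,\{\beta_i\}_{i>\ell})$ describes the exterior of the bouquet, and that $\boldsymbol\beta^v$ has one curve in each of a family of disjoint subsurfaces $T_i\subset S$:

- for $i>\ell$, $T_i$ is an annulus around $\beta_i$, and $\beta^v_i$ is a small translate of $\beta_i$;
- for $i\le\ell$, $T_i$ is a punctured torus around the $i$th component, and $\beta^v_i$ has slope $v_i$.

For any such multi-diagram, polygon counts define a differential on
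$$\bigoplus_{v\in\{0,1\}^\ell}CF(S,\boldsymbol\alpha,\boldsymbol\beta^v).$$
Further polygon counts in the same multi-diagram identify its homology with $SFH(Y)$. Filtering by $\sum v_i$ gives a spectral sequence with $E^1=\bigoplus_v SFH(Y_v)$, in which $d^1$ is the sum of the triangle maps $f_{uv}$ along the edges. The case $\ell=1$ is the surgery exact triangle.

We apply (F3) to $Y=\Sigma(P,L)$. A small ball around a crossing lifts to a solid torus. The crossing and its two resolutions give fillings of slopes $\infty,0,1$ [OS, §2]. Taking the cores of these solid tori as the framed link, we get
$$Y_v=\Sigma(P,L_v).$$
The preimage $M$ of the complement of the balls is common to all the $Y_v$. It contains $S$, and is obtained from $S\times I$ by attaching $2$-handles. Our task is to show that $f_{uv}=K^0_{uv}$ when $P=A$.

### Operators and grading

For a component $C$ of a link in $P\times I$, take an arc from $C$ to $\partial(P\times I)$ whose interior misses the link. Its preimage is a relative cycle $\gamma_C$ in the branched cover. Let $x_C$ act on $SFH$ as $\gamma_C$ does in (F2).

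The mod $2$ class of $\gamma_C$ does not depend on the arc. Indeed, two such arcs, joined by a path in $C$, bound a relative $2$-chain, because $H_1(P\times I,\partial(P\times I))=0$. In the boundary of the full preimage of this chain, the path in $C$ counts twice. Thus $SFH(Y_v)$ is a $\Lambda_v$-module.

When $P=A$, let $\theta$ be the angular coordinate on $A$, valued in $\mathbb R/\mathbb Z$ and pulled back to the branched cover. The *relative Alexander grading* $a$ is defined, up to an additive constant, by
$$a(\mathbf x)-a(\mathbf y)=\int_{\epsilon(\mathbf x,\mathbf y)}d\theta .$$
By (F1), the resulting relative grading on $SFH$ does not depend on the diagram.

## 3. Crossingless links

**Lemma 1.** *Let $U\subset P$ be a nonempty union of $t$ trivial and $n$ essential disjoint circles, and let $G=SFH(\Sigma(P,U))$.*

*(a) If $P$ is a disc, then $G$ lies in one $\mathrm{Spin}^c$ structure, in which the relative Maslov grading is $\mathbb Z$-valued. Moreover, $G$ is free of rank one over $\Lambda(U)$, generated by its unique nonzero element of top degree.*

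*(b) If $P=A$, there is a number $m$ such that $G$ has dimension $2^t\binom ne$ in grading $a=m+\frac n2-e$ for $0\le e\le n$, and is zero in other gradings. For every essential circle $C$, the operator $x_C$ is zero on $G$.*

We call $m$ the *centre* of the grading.

*Proof.* By an isotopy in $P\times I$, place the trivial circles in disjoint half-discs along $\partial P$, one in each, away from the essential circles.

We use the usual bridge diagram, as in [GW1, GW2]. Divide each circle $C$ into two arcs, and push one down and the other up. Let $S$ be the preimage of $P\times\{\frac12\}$. Let $\alpha_C,\beta_C\subset S$ be the preimages of the two arcs before pushing. They meet transversely at the two branch points on $C$, and there are no other intersections. So a generator is a choice of one branch point on each circle.

This diagram is admissible. At a branch point, the four quadrants lie alternately over the two sides of $C$. In a periodic domain, the two pairs of opposite quadrants have the same total multiplicity. Hence the total multiplicity over a point of $P$ does not change when the point crosses $C$. It is zero near $\partial P$, and so it is zero everywhere. A nonnegative periodic domain therefore vanishes.

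The arcs that cut off the half-discs lift to regions meeting $\partial S$, where every domain vanishes. Cutting along these lifts expresses the Floer complex as a tensor product. There is one factor for each trivial circle and one for all the essential circles together. Each $x_C$ acts on its own factor, since $\gamma_C$ can be drawn in the corresponding piece of $S$.

*A trivial circle.* The piece is an annulus, with $\alpha_C$ and $\beta_C$ isotopic to its core. The disc inside $C$ lifts to two bigons. The covering involution exchanges them, so they run from the same generator $p$ to the same generator $q$. Their contributions to the differential cancel. Their difference generates the periodic domains and has index zero. After a small perturbation, $\gamma_C$ meets $\alpha_C$ once, so it meets the $\alpha$-boundary of exactly one bigon. Thus $x_Cp=q$. This proves (a).

*The essential circles.* The $\alpha$-curves separate $S$ into two sheets. The curve $\beta_C$ enters a given sheet at one branch point and leaves it at the other. So the two points of $\alpha_C\cap\beta_C$ have opposite signs.

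Half of $\alpha_C$ followed by half of $\beta_C$ is a loop that projects homeomorphically onto $C$. Switching the chosen point on $C$ therefore changes $a$ by $\pm1$. Call the point with smaller $a$ the *lower* point.

There are $\binom ne$ generators with $e$ lower points. They have grading $m+\frac n2-e$ for a constant $m$, and sign $(-1)^e$ up to an overall sign. A Whitney disc preserves $a$, hence preserves the sign, and so has even index. Thus there are no discs of index one. The differential and all the $x_C$ vanish on this factor, which proves (b). ∎

## 4. The disc

When $P$ is a disc, Lemma 1(a) identifies $SFH(Y_v)$ with $\Lambda_v$, the top element corresponding to $1$. The next lemma and its proof are essentially those of [OS, §6].

**Lemma 2.** *If $P$ is a disc, then $f_{uv}=K_{uv}$ for every multi-diagram as in (F3).*

*Proof.* Write $f=f_{uv}$ and $K=K_{uv}$, and let $i$ be the crossing that changes.

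*Linearity.* Suppose that circles $C\subset L_u$ and $C'\subset L_v$ share a point outside the crossing balls. Join this point to a suture by an arc missing the balls. The preimage of the arc lies in $M$, and can be pushed off the $2$-handles into $S$. The resulting cycle represents both $\gamma_C$ and $\gamma_{C'}$. By (F2), $fx_C=x_{C'}f$. The map $K$ satisfies the same relations.

We claim that $f(1)=K(r)$ for some $r\in\Lambda_u$. For a merge, this holds because $K$ is onto. For a split, the relations show that $x_{C_1}+x_{C_2}$ kills $f(1)$, and the annihilator of $x_{C_1}+x_{C_2}$ is the image of $K$. It follows that $f(z)=K(rz)$ for all $z$.

*Rank.* The two resolutions have $c$ and $c+1$ circles, in some order. Restoring crossing $i$ gives an unlink with $c$ components. The exact triangle and Lemma 1(a) give
$$2^c=2^c+2^{c+1}-2\operatorname{rank}f .$$
So $f$ is surjective for a merge and injective for a split. Hence $r$ has constant term $1$. Otherwise a merge would miss $1$, and a split would kill the product of all the variables.

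*Homogeneity.* Let $H$ be the quotient of $H_1(S;\mathbb Q)$ by the $\alpha$-curves and the curves $\beta^u_j$ with $j\ne i$. Then
$$H_1(Y_u;\mathbb Q)=H/\langle\beta^u_i\rangle,\qquad H_1(Y_v;\mathbb Q)=H/\langle\beta^v_i\rangle .$$
These spaces have different dimensions, since the two manifolds are twice-punctured connected sums of $c-1$ and $c$ copies of $S^1\times S^2$. So exactly one of $\beta^u_i,\beta^v_i$ is zero in $H$. The other cannot occur in the boundary of a periodic domain of $(S,\boldsymbol\alpha,\boldsymbol\beta^u,\boldsymbol\beta^v)$.

For $j\neq i$, the thin periodic domain between $\beta^u_j$ and $\beta^v_j$ has index zero. Modulo these thin domains, every periodic domain of the triple is therefore a periodic domain for $Y_u$ or for $Y_v$. Consequently, any two triangles with ends in the $\mathrm{Spin}^c$ structures of Lemma 1(a) differ by thin domains and by Whitney discs at their two ends. By additivity of the index, $f$ is homogeneous for the relative Maslov gradings.

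Now $f(1)=K(r)$ is homogeneous, and it equals $K(1)\neq0$ plus terms of higher polynomial degree. So $f(1)=K(1)$, and $f=K$. ∎

## 5. Proof of the theorem

Take $P=A$ and a multi-diagram as in (F3). Put $G_v=SFH(Y_v)$. The surface $S$ has two inner boundary circles, on which $\theta$ has degree $-1$, and two outer ones, on which it has degree $+1$. Close up $S$ with four discs, the *caps*. Choose the almost complex structures on the closed surface, with a basepoint in each cap.

### Step 1. One grading for the whole cube

Each attaching curve bounds a disc in some $Y_v$, over which $\theta$ extends. So $\theta$ has degree zero on every attaching curve. These curves generate the first homology of $T=\bigcup T_i$. We can therefore choose real lifts $\theta_\alpha$ of $\theta$ on the $\alpha$-curves and $\theta_T$ of $\theta$ on $T$. For a generator $\mathbf x$ of any $CF(S,\boldsymbol\alpha,\boldsymbol\beta^v)$, set
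$$a(\mathbf x)=\sum_{p\in\mathbf x}\big(\theta_T(p)-\theta_\alpha(p)\big)\in\mathbb Z .$$
At each vertex this is the relative Alexander grading, with a particular choice of constant. Let $m_v$ be its centre on $G_v$.

Let $\psi$ be the domain, on the closed surface, of a polygon from $\mathbf x$ to $\mathbf y$. Its boundary runs from $\mathbf x$ to $\mathbf y$ along $\boldsymbol\alpha$ and returns inside $T$. Let $n_{\rm in}(\psi)$ and $n_{\rm out}(\psi)$ be its total multiplicities in the inner and outer caps. Stokes' theorem gives
$$a(\mathbf x)-a(\mathbf y)=\int_{\partial\psi}d\theta=n_{\rm in}(\psi)-n_{\rm out}(\psi).\tag{2}$$
In particular, every polygon count on $S$ preserves $a$. The same computation shows that $n_{\rm in}=n_{\rm out}$ for every periodic domain on the closed surface.

### Step 2. Cap the inner boundary

Attach only the inner caps to $S$. The result is a multi-diagram subordinate to the same bouquet in $\Sigma(D,L)$, where $D$ is $A$ with its inner boundary capped. It is admissible. Indeed, a nonnegative periodic domain has $n_{\rm in}=n_{\rm out}=0$, so it lies in $S$ and vanishes. By Lemmas 1(a) and 2, its vertex homologies are the $\Lambda_v$ and its edge maps are the $K_{uv}$.

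Holomorphic polygons have nonnegative domains. By (2), those in the capped diagram never increase $a$, and they preserve $a$ exactly when they lie in $S$. So $a$ filters the capped complexes and triangle maps, and the associated graded objects are the uncapped ones.

By Lemma 1(b), $\dim G_v=2^{t_v+n_v}=\dim\Lambda_v$. The spectral sequence of the filtered complex at $v$ therefore degenerates, and gives an isomorphism
$$G_v\cong\operatorname{gr}\Lambda_v$$
that is natural for filtered chain maps. In particular, $K_{uv}$ is filtered and
$$f_{uv}=\operatorname{gr}K_{uv}.\tag{3}$$

### Step 3. Count dimensions

Let $F^e\subset\Lambda_v$ be the filtration level $a\le m_v+\frac{n_v}2-e$. By Lemma 1(b),
$$F^0=\Lambda_v,\qquad \dim F^e=2^{t_v}\sum_{j\ge e}\binom{n_v}{j}.$$

Let $C$ be an essential circle. Represent $\gamma_C$ by a relative cycle on $S$ that ends on the outer boundary. This cycle defines $x_C$ in both theories. The capped operator is filtered, and its associated graded is the uncapped operator, which is zero on $G_v$ by Lemma 1(b). Hence
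$$x_CF^e\subset F^{e+1}.$$

So $F^e$ contains every monomial with at least $e$ essential variables. There are exactly $\dim F^e$ such monomials, so they span $F^e$. The monomials therefore give a basis of $G_v=\operatorname{gr}\Lambda_v$, in which
$$a=m_v+\tfrac k2 .\tag{4}$$

By (1), $K_{uv}$ sends some monomial to a sum containing a monomial with the same $k$. Since $K_{uv}$ is filtered, (4) gives
$$m_v\le m_u .$$

### Step 4. Cap the outer boundary

Capping the outer boundary of $A$ also produces a disc. Repeat Steps 2 and 3 with the two boundary components exchanged. By (2), the filtration is now given by $-a$. Since $\binom ne=\binom n{n-e}$, Lemma 1(b) also holds for $-a$, with centre $-m_v$. The resulting inequality is
$$-m_v\le -m_u .$$
Hence $m_u=m_v$ along every edge, and all the centres have a common value $m$.

Return to the monomial bases given by the inner capping. By (4), $a=m+\frac k2$ on the whole cube. So $\operatorname{gr}K_{uv}$ is the part of $K_{uv}$ that preserves $k$, and (3) becomes
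$$f_{uv}=K^0_{uv}.$$

Thus $(E^1,d^1)$ is the annular Khovanov complex of the mirror diagram, and $E^2\cong AKh(\overline L)$. By (F3), $E^\infty\cong SFH(\Sigma(A,L))$.

Finally, by (2), the total differential and the identification of its homology with $SFH(\Sigma(A,L))$ both preserve $a$. Since $a=m+\frac k2$ on $E^1$, the statements about gradings follow. ∎

The spectral sequence obtained here is the same link surgeries spectral sequence as in [GW2]. Results about it, such as the cutting theorem [GW2, Theorem 3.1], therefore apply unchanged.
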